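\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[On AAA approximants on an interval]{On AAA approximants on an interval: a Hankel criterion and near-best convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the analytic functions whose AAA approximants on an interval are always multi-point Pad\'e approximants. We also prove convergence of these approximants to an arbitrary P\'olya frequency series, and show that the greedy AAA algorithm is near-best for such series and for Nevanlinna-Pick functions.
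\end{abstract}

\maketitle

\section{Introduction and Main Results}

The classical theory of rational approximation rests on two constructions: interpolation with free poles and minimization of a norm \cite{BGM,ST}. The AAA algorithm of Nakatsukasa, S\`ete, and Trefethen \cite{NST} borrows from both. In computations it often interpolates at almost twice as many points as were prescribed, and its error is typically close to the smallest possible. The reasons are not fully understood, see \cite[Section~5]{Tre}. We study both phenomena on a segment $[a,b]$.

Let $\mathcal H[a,b]$ be the class of functions analytic around $[a,b]$, and let $\|\cdot\|$ be the supremum norm on $[a,b]$. Write $\omega_Z$ for the monic polynomial whose zeros form the multiset $Z$. Zeros are counted with multiplicity. Throughout, $f\in\mathcal H[a,b]$ is real on $[a,b]$ and is not rational, and
\[
K(x,y):=\frac{f(x)-f(y)}{x-y}
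\]
is its Loewner kernel. Consider a pair $(\nu_n,T_n)$, where $\nu_n$ is a finite positive measure on $[a,b]$ with at least $n$ points in its support and $T_n=\{t_1<\dots<t_n\}\subset[a,b]$. For $\cc\in\R^n$, put
\[
\varphi_{\cc}(z):=\sum_{k=1}^n c_kK(z,t_k),\quad P_{\cc}(z):=\sum_{k=1}^n c_k\frac{\omega_{T_n}(z)}{z-t_k},\quad Q_{\cc}(z):=\sum_{k=1}^n c_kf(t_k)\frac{\omega_{T_n}(z)}{z-t_k},
\]
so that
\begin{equation}\label{lin}
P_{\cc}f-Q_{\cc}=\omega_{T_n}\varphi_{\cc},\qquad c_k=P_{\cc}(t_k)/\omega_{T_n}'(t_k).
\end{equation}
If $\bb$ minimizes $\int\varphi_{\cc}^2d\nu_n$ over the unit vectors of $\R^n$, then $R_n=Q_n/P_n:=Q_{\bb}/P_{\bb}$ is called an \emph{AAA approximant} of $f$. We say that it is a \emph{multi-point Pad\'e approximant on $[a,b]$} if $P_nf-Q_n$ has at least $2n-1$ zeros there. Denisov and Yattselev \cite{DY} raised the following question.
\smallskip

\emph{For which functions are AAA approximants multi-point Pad\'e approximants?}
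\smallskip

\noindent They proved that two classes have this property \cite[Theorem~1]{DY}. The first consists of the non-rational \emph{Nevanlinna-Pick functions}
\begin{equation}\label{NP}
F(z)=c_0+c_1z+\int\frac{1+zs}{s-z}d\mu(s),\qquad c_0\in\R,\ \ c_1\geq0,\ \ \supp\,\mu\subset\R\setminus[a,b],
\end{equation}
where $\mu$ is a finite positive measure. The second consists of the non-rational \emph{P\'olya frequency series}
\begin{equation}\label{PFS}
F(z)=cz^\lambda e^{\gamma z}\prod_{i\geq1}\frac{1+\alpha_iz}{1-\beta_iz},\qquad c,\lambda,\gamma,\alpha_i,\beta_i\geq0,\quad \sum_i(\alpha_i+\beta_i)<\infty,
\end{equation}
where $\lambda$ is an integer and $[a,b]$ lies between the largest zero and the smallest pole. Our first result answers the question in terms of the Hankel determinants
\[
H_m(x):=\det\left(\frac{f^{(i+j+1)}(x)}{(i+j+1)!}\right)_{i,j=0}^{m-1}.
\]

\begin{theorem}\label{thm:1}
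All AAA approximants of $f$ with $\supp\,\nu_n\cup T_n\subset(a,b)$ are multi-point Pad\'e approximants on $[a,b]$ if and only if none of $H_1,H_2,\ldots$ vanishes on $(a,b)$. More precisely, the following holds.
\begin{itemize}
\item[(i)] Let $n\geq2$ and let $H_1,\dots,H_{n-1}$ have no zeros on $[a,b]$. Then, for every pair $(\nu_n,T_n)$, the vector $\bb$ is unique up to sign, $R_n$ has degree exactly $n-1$, and there are points $t_1'<\dots<t_{n-1}'$ in $[a,b]$ such that
\begin{equation}\label{Vn}
(P_nf-Q_n)/V_n\in\mathcal H[a,b],\qquad V_n(z):=\prod_{k=1}^n(z-t_k)\prod_{k=1}^{n-1}(z-t_k').
\end{equation}
If $H_n$ has no zeros on $[a,b]$ either, then all $t_k'\in(a,b)$ and the quotient in \eqref{Vn} does not vanish on $[a,b]$.
\item[(ii)] If some $H_m$ vanishes at a point of $(a,b)$, then there are $n$ and a pair $(\nu_n,T_n)$ with $\supp\,\nu_n\cup T_n\subset(a,b)$ such that, for every minimizer $\bb$, the function $P_nf-Q_n$ has at most $2n-2$ zeros on $[a,b]$.
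\end{itemize}
\end{theorem}

Theorem~\ref{thm:1} contains \cite[Theorem~1]{DY}. Indeed, $H_m$ is a positive Gram determinant for \eqref{NP}, and for \eqref{PFS} it is a nonzero multiple of the Toeplitz determinant in \eqref{normal} below. Further examples are easy to find, because $H_m(x)\neq0$ means that $pf-q$ cannot have a zero of order $2m$ at $x$ when $p,q$ are polynomials of degree less than $m$, not both zero. By Descartes' rule for exponential polynomials, the criterion holds on $(0,\infty)$ for $x^\alpha$ with any $\alpha\in\R\setminus\mathbb Z$ and for $x^k\log x$ with any $k\in\mathbb Z$. By its invariance under linear fractional changes of $x$ and $f$, it holds on $\R$ for $\tanh x$ and $\arctan x$. It fails whenever $f'$ or the Schwarzian derivative of $f$ has an interior zero.

We turn to convergence. For \eqref{PFS}, convergence of interpolants with nodes on an interval is known when there are finitely many zeros and poles \cite{BSW}, or when all the nodes are at the origin \cite{AE}. The general case is recorded as open in \cite{DY}. We settle it, and we allow any interval free of poles and any real rational factor. Thus, let $F=A/B$ be non-rational, where
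\begin{equation}\label{AB}
A(z)=u(z)e^{\gamma z/2}\prod_{i\geq1}(1+\alpha_iz),\qquad B(z)=v(z)e^{-\gamma z/2}\prod_{i\geq1}(1-\beta_iz)
\end{equation}
have no common zeros, $u,v$ are real polynomials, and $\gamma,\alpha_i,\beta_i$ are as in \eqref{PFS}.

\begin{theorem}\label{thm:2}
Let $F=A/B$ be as above and let $B$ have no zeros on $[a,b]$. Then all the conclusions of Theorem~\ref{thm:1}(i) hold for all large $n$. Rescale $(P_n,Q_n)$ so that $P_n(a)=B(a)$. Then $P_n\to B$ and $Q_n\to A$ locally uniformly in $\C$, and
\[
F(z)-R_n(z)=(1+o(1))\,\kappa_n\frac{V_n(z)}{B^2(z)},\qquad 0<|\kappa_n|^{1/n}\to0,
\]
locally uniformly away from the poles of $F$, for some constants $\kappa_n$. All these statements are uniform with respect to $(\nu_n,T_n)$.
\end{theorem}

So far $T_n$ has been arbitrary, whereas the AAA algorithm selects it greedily. Let $s_1,\dots,s_{N+1}\in[a,b]$ be distinct, let $T_n=\{s_1,\dots,s_n\}$, and fix $\eta\geq3$. We impose two conditions on the $n$-th step:
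\begin{gather}
\nu_n(J)\geq N^{-\eta}\nu_n([a,b])\quad\text{for every segment } J\subset[a,b]\text{ of length }(b-a)N^{-3},\label{G1}\\
|(F-R_n)(s_{n+1})|\geq|(F-R_n)(x)|\quad\text{for every }x\in\supp\,\nu_n.\label{G2}
\end{gather}
They hold for the usual algorithm, in which $\nu_n=\sum_{x\in X\setminus T_n}\delta_x$, if $X$ is an equispaced grid on $[a,b]$ with $2N^4\leq\#X\leq N^\eta$. They hold for all $N$ at once if $\nu_n$ is the Lebesgue measure and $s_{n+1}$ maximizes the error on $[a,b]$.

Denote by $E_n$ the error of best uniform approximation to $F$ on $[a,b]$ by real rational functions of type $(n-1,n-1)$. Thus, $\|F-R_n\|\geq E_n$. In the case \eqref{NP}, let $I$ be the smallest closed arc of $\R\cup\{\infty\}$ that is disjoint from $[a,b]$ and contains the singularities of $F$. Define $\tau\in(0,1)$ by requiring that $\overline\C\setminus([a,b]\cup I)$ be conformally equivalent to $\{\tau<|w|<1\}$.

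\begin{theorem}\label{thm:3}
Let $F$ be a non-rational function \eqref{NP} or a function as in Theorem~\ref{thm:2}. There are $n_0$ and $C$, depending only on $F$, $[a,b]$, and $\eta$, with the following property. If $N\geq n_0$ and \eqref{G1}, \eqref{G2} hold for $n_0\leq n\leq N$, then
\begin{itemize}
\item[(i)] $\displaystyle\prod_{n=n_0}^N\frac{\|F-R_n\|}{E_n}\leq N^{CN}$;
\item[(ii)] $\|F-R_m\|\leq E_n$ whenever $n\geq n_0$ and $n+C\sqrt{N\log N}\leq m\leq N$;
\item[(iii)] for every $n_0\leq n\leq N$,
\[
\|F-R_n\|\leq N^{C\log N}\cdot\begin{cases}E_n&\text{in the case \eqref{AB}},\\ \tau^{2n}&\text{in the case \eqref{NP}}.\end{cases}
\]
\end{itemize}
\end{theorem}

By (i), the error is within the factor $N^{C/\epsilon}$ of the best one at all but $\epsilon N$ of these steps. By (ii), the algorithm matches best approximation at the price of $O(\sqrt{N\log N})$ additional steps. No regularity of $\mu$ is required. For \eqref{NP}, \cite[Corollary~2]{DY} gives geometric convergence at an unspecified rate. The rate $\tau^2$ in (iii) cannot be improved in general, since $E_n^{1/n}\to\tau^2$ when $\mu'>0$ almost everywhere on $I$ \cite{Gon}. We do not know whether a polynomial factor suffices at every step, nor whether the first bound in (iii) holds for all functions \eqref{NP}.

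The proof of Theorem~\ref{thm:3} shows that the AAA algorithm performs approximate column pivoting on the Loewner kernel. We then use two known devices: bounding a product of pivots by a determinant, as in \cite{DPW,Gil}, and Wilkinson's argument for the growth factor \cite{Wil}.

\section{Loewner Determinants}\label{sec:2}

Let $\cP_m$ be the space of real polynomials of degree at most $m$. Unions of multisets add multiplicities. We write $[Z]g$ for the divided difference of $g$ over $Z$, and say that $g$ \emph{vanishes on $Z$} if $g/\omega_Z\in\mathcal H[a,b]$. Looking at the degree of the Hermite interpolant of $pf$, we see that, for a polynomial $p$,
\begin{equation}\label{dd}
pf-q\text{ vanishes on $Z$ for some }q\in\cP_k\iff[Z](s^jpf)=0,\quad0\leq j\leq\#Z-k-2.
\end{equation}
For $\#Z=2m$, define
\[
D_m(Z):=\det\big([Z](s^{i+j}f)\big)_{i,j=0}^{m-1}.
\]
This is a continuous symmetric function on $[a,b]^{2m}$. By \eqref{dd}, $D_m(Z)=0$ if and only if $pf-q$ vanishes on $Z$ for some nonzero pair $(p,q)\in\cP_{m-1}^2$. Using the basis $(s-x)^{m-1-i}$ in place of $s^i$ gives $D_m(x,\dots,x)=H_m(x)$.

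Let $X=\{x_i\}$ and $Y=\{y_j\}$ each consist of $m$ distinct points, and put $\Delta(X):=\prod_{i<j}(x_j-x_i)$. Since $K(x_i,y_j)$ is the divided difference over $X\cup Y$ of $f\omega_X\omega_Y/((s-x_i)(s-y_j))$, another change of bases yields
\begin{equation}\label{loewner}
\det K(X,Y):=\det\big(K(x_i,y_j)\big)=\Delta(X)\Delta(Y)D_m(X\cup Y).
\end{equation}

The next proposition shows that sign-regularity of $K$ can be tested on the diagonal, whatever the signs are. When all the signs are positive, this is a form of the Dobsch-Donoghue theorem \cite{Don}.

\begin{proposition}\label{prop:local}
If $H_1,\dots,H_m$ have no zeros on $[a,b]$, then $D_m$ has no zeros on $[a,b]^{2m}$.
\end{proposition}

\begin{proof}
For $m=1$, this is the mean value theorem. Let $m\geq2$ and assume that $D_{m-1}$ has no zeros but $D_m$ does. Among the zeros of $D_m$, take the multisets of the least diameter. This diameter is positive because $H_m\neq0$. Among them, take one with the fewest elements equal to its minimum $x$ or its maximum $y$, and write it as $Z\cup\{x,y\}$. Let $g=pf-q\not\equiv0$ vanish on it, where $p,q\in\cP_{m-1}$.

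Fix $z_0\in Z$. Since $\#(Z\setminus\{z_0\})=2m-3$, there is a nonzero pair $(p_1,q_1)\in\cP_{m-2}^2$ such that $p_1f-q_1$ vanishes on $Z\setminus\{z_0\}$. It has no further zeros on $[a,b]$, as $D_{m-1}\neq0$. Hence, the zeros of $h:=(s-z_0)(p_1f-q_1)$ on $[a,b]$ are exactly $Z$. The quotient $g/h$ is analytic on $[a,b]$, is not constant, and vanishes at $x$ and $y$. By Rolle's theorem, it has a critical point $\xi\in(x,y)$. Then $g-(g/h)(\xi)h\not\equiv0$ vanishes on $Z\cup\{\xi,\xi\}$, so $D_m(Z\cup\{\xi,\xi\})=0$. This contradicts the choice of the multiset.
\end{proof}

Assume that $D_{n-1}$ has no zeros, and let $\#Z=2n-1$. There is a nonzero pair $(P_Z,Q_Z)\in\cP_{n-1}^2$ such that $P_Zf-Q_Z$ vanishes on $Z$. These polynomials are coprime and the larger of their degrees is $n-1$. Otherwise, after cancelling common factors, we would obtain a pair in $\cP_{n-2}^2$ producing $2n-2$ zeros. For two such pairs, $P\tilde Q-Q\tilde P\in\cP_{2n-2}$ vanishes on $Z$, so the pair is unique up to scaling. We set
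\[
R_Z:=Q_Z/P_Z,\qquad e_Z:=(P_Zf-Q_Z)/\omega_Z.
\]

As in \cite{DY}, the next proof combines the Perron-type argument of Gantmacher and Krein \cite{GK} with orthogonality. It requires only the minors of order $n-1$.

\begin{proposition}\label{prop:aaa}
Let $n\geq2$. Theorem~\ref{thm:1}(i) holds with the hypothesis on $H_1,\dots,H_{n-1}$ replaced by the absence of zeros of $D_{n-1}$, and the hypothesis on $H_n$ replaced by the absence of zeros of $D_n$.
\end{proposition}

\begin{proof}
Write $\nu=\nu_n$, $T=T_n$, and $T^k=T\setminus\{t_k\}$. The minimizers $\bb$ are the unit eigenvectors for the smallest eigenvalue of the Gram matrix $G=(\int K(x,t_i)K(x,t_j)d\nu(x))$. By Andr\'eief's identity and \eqref{loewner}, the minor of $G$ complementary to the entry $(i,j)$ equals
\[
\frac{\Delta(T^i)\Delta(T^j)}{(n-1)!}\int\Delta(X)^2D_{n-1}(X\cup T^i)D_{n-1}(X\cup T^j)\,d\nu^{\otimes(n-1)}(X)>0.
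\]
Thus, conjugating $\operatorname{adj}G$ by $\operatorname{diag}((-1)^k)$ gives a matrix with positive entries. If $0\leq\lambda_1\leq\dots\leq\lambda_n$ are the eigenvalues of $G$, then $\operatorname{adj}G$ has the eigenvalues $\prod_{l\neq k}\lambda_l$, with the same eigenvectors. Perron's theorem implies that $\lambda_1$ is simple and that $(-1)^{k-1}b_k>0$ for all $k$, up to a common sign.

For a multiset $Y\subset[a,b]$ of $n-2$ points, put
\begin{equation}\label{psi}
\psi_Y(x):=\omega_Y(x)\sum_{k=1}^n|b_k|\,\Delta(T^k)\,D_{n-1}(T^k\cup Y\cup\{x\}).
\end{equation}
The sum has no zeros on $[a,b]$. If the points of $Y$ are distinct, then $\Delta(Y)\psi_Y(x)$ is the determinant with rows $\bb$, $(K(y,t_k))_k$ for $y\in Y$, and $(K(x,t_k))_k$. Hence, $\psi_Y=\varphi_{\cc}$ with $\cc\perp\bb$, and
\begin{equation}\label{orth}
\int\varphi_{\bb}\psi_Y\,d\nu=\lambda_1\langle\bb,\cc\rangle=0.
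\end{equation}
By continuity, \eqref{orth} holds for every $Y$.

Suppose that $\varphi_{\bb}$ changes sign at most $n-2$ times on $(a,b)$. Let $Y$ consist of the points of sign change and as many copies of $a$ as needed. Then $\varphi_{\bb}\psi_Y$ has constant sign, and \eqref{orth} forces $\varphi_{\bb}=0$ on $\supp\,\nu\setminus\{a\}$. So in all cases $\varphi_{\bb}$ has at least $n-1$ distinct zeros in $(a,b]$. This gives \eqref{Vn} by \eqref{lin}, and the degree of $R_n$ was found above. By symmetry, $\varphi_{\bb}$ also has $n-1$ distinct zeros in $[a,b)$. If $D_n$ has no zeros, then $\varphi_{\bb}$ has at most $n-1$ zeros on $[a,b]$, and the remaining claims follow.
\end{proof}

\section{P\'olya Frequency Series}

We use the following facts about a non-rational series $\sum a_kz^k$ of the form \eqref{PFS} with $a_0=1$. All the minors of the matrix $(a_{i-j})$, where $a_k=0$ for $k<0$, are non-negative, and
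\begin{equation}\label{normal}
\det(a_{k+i-j})_{i,j=1}^l>0,\qquad k\geq0,\ l\geq1,
\end{equation}
see \cite{Edr,AE}. Moreover, by the theorem of Arms and Edrei \cite{AE}, the denominators of its $[k/l]$ Pad\'e approximants at the origin, normalized to equal $1$ there, converge locally uniformly in $\C$ to $e^{-\gamma z/2}\prod(1-\beta_iz)$ as $k,l\to\infty$ with $k/l\to1$. We extend this theorem to arbitrary nodes by showing that the coefficients of the denominator depend monotonically on each node.

\begin{proposition}\label{prop:AE}
Let $F=A/B$ be as in \eqref{AB} with $u=v=1$. Assume that the zeros of $A$ lie to the left of $a$ and those of $B$ lie to the right of $b$. For every $Z\subset[a,b]$ with $\#Z=k+l+1$, there is a unique pair $(P,Q)\in\cP_l\times\cP_k$ such that $P(a)=B(a)$ and $PF-Q$ vanishes on $Z$. No nonzero pair in $\cP_l\times\cP_k$ produces $k+l+2$ zeros on $[a,b]$. If $k,l\to\infty$ with $k/l\to1$, then $P\to B$ and $Q\to A$ locally uniformly in $\C$ and uniformly in $Z$.
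\end{proposition}

\begin{proof}
For each $x\in[a,b]$, the function $F(x+z)/F(x)$ is of the form \eqref{PFS} with the same $\gamma$. So we may assume that $a=0$ and $A(0)=B(0)=1$. Given a multiset $W\subset[0,b]$, expand
\[
G_W(z):=F(z)\prod_{w\in W}(1-w/z)^{-1}=\sum_{j\in\mathbb Z}c_jz^j
\]
on a circle slightly larger than $|z|=b$. The doubly infinite matrix $(c_{i-j})$ is the product of $(a_{i-j})$ and of triangular matrices with unit diagonal and non-negative minors. By the Cauchy-Binet formula, each minor of $(c_{i-j})$ is at least the corresponding minor of $(a_{i-j})$. Cramer's rule and \eqref{normal} then give the following statement for all $k,l\geq0$.
\begin{itemize}
\item[$(*)$] The polynomials $P\in\cP_l$ for which the coefficients of $z^{k+1},\dots,z^{k+l}$ in $PG_W$ vanish are the multiples of a single one, for which $P(0)=1$ and $P(-z)$ has non-negative coefficients.
\end{itemize}
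Now, $[W](s^jPF)$ is the coefficient of $z^{\#W-1-j}$ in $PG_W$. Thus, \eqref{dd} and $(*)$ with $W=Z$ give the first claim. For $k+l+2$ nodes, \eqref{dd} is a square system with the positive determinant $\det(c_{k+1+i-j})_{i,j=0}^l$. This gives the second claim.

Let $k,l\geq1$, $\#W=k+l$, and $0\leq x<y\leq b$. Let $P^x$ and $P^y$ correspond to $W\cup\{x\}$ and $W\cup\{y\}$. By \eqref{dd}, the coefficients of $z^{k+1},\dots,z^{k+l-1}$ in $P^xG_W$ and $P^yG_W$ vanish. Applying $(*)$ with $(k-1,l-1)$ to $(P^x-P^y)/z$, we get
\[
P^x(z)-P^y(z)=\varkappa\,zS(z),
\]
where $S(0)=1$, the polynomial $S(-z)$ has non-negative coefficients, and $\varkappa$ depends continuously on $(W,x,y)$. If $\varkappa=0$, then the numerators agree on $W$ and therefore coincide. In this case one pair produces $k+l+2$ zeros, which is impossible. Since the set of triples $(W,x,y)$ is connected, the sign of $\varkappa$ is constant.

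Hence, as any node moves to the right, all the coefficients of $P(-z)$ move in one and the same direction. Denote by $P_{(0)}$ and $P_{(b)}$ the polynomials $P$ for which all the nodes are at $0$ and at $b$, respectively. Then, for any $Z$,
\[
|P(z)-P_{(0)}(z)|\leq\big|P_{(b)}(-|z|)-P_{(0)}(-|z|)\big|,\qquad z\in\C.
\]
The Arms-Edrei theorem, applied to $F(z)$ and $F(b+z)/F(b)$, shows that both $P_{(0)}$ and $P_{(b)}$ tend to $B$. Thus, $P\to B$ uniformly in $Z$. The same argument applied to $F(b)/F(b-z)$ gives $Q/Q(b)\to A/A(b)$. Since $Q=FP$ at a node, it follows that $Q\to A$.
\end{proof}

\begin{proposition}\label{prop:conv}
Let $F$ be as in Theorem~\ref{thm:2}. For all large $n$, $D_n$ has no zeros on $[a,b]^{2n}$, and for $\#Z=2n-1$ one can normalize $P_Z(a)=B(a)$. Put $\kappa_Z:=(P_Ze_Z)(a)$. Then $P_Z\to B$ and $Q_Z\to A$ locally uniformly in $\C$, and
\begin{equation}\label{asym}
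F-R_Z=(1+o(1))\,\kappa_Z\,\omega_Z/B^2,\qquad\kappa_{Z\cup\{x,y\}}=o(\kappa_Z),
\end{equation}
locally uniformly away from the poles of $F$. All this is uniform in $Z\subset[a,b]$ and $x,y\in[a,b]$.
\end{proposition}

\begin{proof}
After moving finitely many factors into $u$ and $v$, we have $A=uA_1$ and $B=vB_1$, where $F_1=A_1/B_1$ satisfies the hypotheses of Proposition~\ref{prop:AE}. Let $d=\deg u+\deg v$. Let $\mathcal S$ be the space of pairs $(\hat P,\hat Q)\in\cP_{n-1+\deg u}\times\cP_{n-1+\deg v}$ for which $\hat PF_1-\hat Q$ vanishes on $Z$. By Proposition~\ref{prop:AE}, adding $d+1$ nodes leaves only the zero pair. So $\dim\mathcal S\leq d+1$.

For $0\leq j\leq d$, choose $Z^j\subset Z$ with $\#Z^j=j$ and put $i=\min(j,\deg u)$. Take the pair given by Proposition~\ref{prop:AE} for $F_1$ and $Z\setminus Z^j$, with $k=n-1-i$ and $l=n-1-j+i$, and multiply it by $\omega_{Z^j}$. The result belongs to $\mathcal S$ and equals $\omega_{Z^j}\cdot(B_1,A_1)+o(1)$. Since $\omega_{Z^j}$ is monic of degree $j$, these $d+1$ pairs form a basis of $\mathcal S$ for large $n$.

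Take any sequence of multisets $Z$ with $n\to\infty$, and any nonzero pairs $(P,Q)\in\cP_{n-1}^2$ such that $PF-Q$ vanishes on $Z$. Then $(uP,vQ)\in\mathcal S$. After rescaling and passing to a subsequence, $(uP,vQ)\to\pi\cdot(B_1,A_1)$ for some nonzero $\pi\in\cP_d$. The limit shows that $u$ divides $\pi B_1$ and $v$ divides $\pi A_1$. As $A$ and $B$ have no common zeros, $\pi$ is a constant multiple of $uv$. So $(P,Q)$ tends to a nonzero multiple of $(B,A)$. In particular, $P(a)\neq0$ for every nonzero solution once $n$ is large, and the convergence is uniform in $Z$. A zero of $D_{n-1}$ would, upon multiplying the corresponding pair by $z-a$, give a solution with $P(a)=0$. Hence, $D_{n-1}$ has no zeros for large $n$.

Now extend $Z=Z_n$ in any way to nested multisets $Z_j\subset[a,b]$ with $\#Z_j=2j-1$. Write $p_j,q_j,\omega_j$ for $P_{Z_j},Q_{Z_j},\omega_{Z_j}$. Counting degrees, we find that
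\[
p_jq_{j+1}-q_jp_{j+1}=k_j\omega_j,\qquad p_jq_{j+2}-q_jp_{j+2}=\ell_j\omega_j,
\]
where $k_j$ is a constant and $\ell_j\in\cP_1$. Here $k_j\neq0$, because $q_j/p_j$ and $q_{j+1}/p_{j+1}$ have different degrees. Eliminating the numerators gives
\[
k_j\frac{p_{j+2}}{p_{j+1}}+k_{j+1}\frac{\omega_{j+1}}{\omega_j}\frac{p_j}{p_{j+1}}=\ell_j.
\]
Differentiate twice at $a$. As $\omega_{j+1}/\omega_j$ is a monic quadratic, we obtain $o(1)k_j+(2+o(1))k_{j+1}=0$. Thus, $k_{j+1}=o(k_j)$, and
\[
F-R_Z=\sum_{j\geq n}\frac{k_j\omega_j}{p_jp_{j+1}}=(1+o(1))\frac{k_n\omega_Z}{B^2}.
\]
In particular, $k_j=(1+o(1))\kappa_{Z_j}$, and \eqref{asym} follows.
\end{proof}

\section{Linearized Errors}

In this section $f=F$ is as in Theorem~\ref{thm:3}, $n$ is large, and $Z\subset[a,b]$ has $2n-1$ elements. By Propositions~\ref{prop:local} and~\ref{prop:conv}, $D_m$ has no zeros for all large $m$. Constants $C$ depend only on $F$, $[a,b]$, and $\eta$. For positive quantities, we write $x\asymp y$ if $C^{-1}\leq x/y\leq C$, and $x\approx y$ if $N^{-C}\leq x/y\leq N^C$. A function $g$ is called \emph{flat} on a set if $0<|g(z)|\leq C|g(w)|$ for all $z,w$ in that set. In the case \eqref{AB} we put $\tau=1/2$.

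\begin{proposition}\label{prop:flat}
\begin{itemize}
\item[(a)] The product $P_Ze_Z$ is flat on a fixed bounded neighborhood $\Omega$ of $[a,b]$.
\item[(b)] If $Z'$ has odd cardinality and is obtained from $Z$ by deleting at most three nodes and inserting at most one, then $P_{Z'}/P_Z$ and $e_{Z'}/e_Z$ are flat on $[a,b]$.
\item[(c)] For each $j$ there is a set $U\subset[a,b]$ of $j$ distinct points, avoiding any prescribed finite set, such that $|F-R_{Z\cup U\cup U}|\leq C\tau^{2j}|F-R_Z|$ on $[a,b]$.
\end{itemize}
\end{proposition}

\begin{proof}
In the case \eqref{AB}, everything follows from Proposition~\ref{prop:conv}. In the case \eqref{NP}, make the substitution $w=1/(c-z)$ with a real $c\notin[a,b]\cup I$. Up to constants, it changes $P_Ze_Z$ and $P_{Z'}/P_Z$ by at most one factor $(c-z)^{\pm1}$, and it preserves the errors and $\tau$. We may therefore assume that $I$ is a bounded segment and that $F(z)=\mathrm{const}+\int_I(s-z)^{-1}d\sigma(s)$ with $\sigma\geq0$. It is classical that $P_Z$ is then the orthogonal polynomial of degree $n-1$ for $d\sigma/|\omega_Z|$, and that
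\[
(P_Ze_Z)(z)=\int_I\frac{P_Z^2(s)}{\omega_Z(s)}\frac{d\sigma(s)}{s-z},
\]
see \cite{Gon} or \cite[Lemma~6.1.2]{ST}. This gives (a).

Let $p_k$ be the $k$-th orthogonal polynomial of a measure $\varsigma$ on $I$, and let $x\in[a,b]$. Writing $q=p_k/p_k(x)+(s-x)h$ with $h\in\cP_{k-1}$ shows that
\begin{equation}\label{extr}
\frac1{p_k^2(x)}\int\frac{p_k^2(s)\,d\varsigma(s)}{|s-x|}=\min_{q\in\cP_k,\ q(x)=1}\int\frac{q^2(s)\,d\varsigma(s)}{|s-x|}.
\end{equation}
The integral on the left is flat in $x$. So the $k$-th orthogonal polynomials of two comparable measures have a flat ratio on $[a,b]$. The ratio $p_k/p_{k-1}$ is flat as well, since the zeros interlace on $I$. As $|\omega_{Z'}|\asymp|\omega_Z|$ on $I$, this proves (b) for $P_{Z'}/P_Z$. The claim about $e_{Z'}/e_Z$ then follows from (a).

For (c), we argue as in \cite[Section~2.1]{BBL}. Zolotarev's real rational function $r=\omega_U/p$ of degree $j$ has $j$ simple zeros in $[a,b]$ and satisfies $\|r\|\leq4\tau^j\min_I|r|$, see \cite{BT}. After a small perturbation of $U$, the same holds with $5$ in place of $4$. Taking $q$ proportional to $pP_Z$ in \eqref{extr} for the measure $d\sigma/|\omega_Z\omega_U^2|$ yields (c).
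\end{proof}

We record three consequences. First, let $g$ be either $F-R_Z$ or $\omega_Ye_Z$ with $\#Y=n-1$. By (a), $|g|\asymp|r|$ on $\Omega$, where $r$ is a constant multiple of $\omega_Z/P_Z^2$ or $\omega_Y/P_Z$. The maximum principle bounds $\log(|r(z)|/\|r\|)$ by the sum of the Green functions of $\overline\C\setminus[a,b]$ with poles at the poles of $r$. There are fewer than $2n$ of these poles, and they lie outside $\Omega$. Near $[a,b]$, each Green function is at most $C\operatorname{dist}(z,[a,b])^{1/2}$. With Cauchy's estimates, we obtain the Markov-type inequalities
\begin{equation}\label{markov}
|g(z)|\leq C\|g\|\ \text{ if }\operatorname{dist}(z,[a,b])\leq n^{-2},\qquad\|g^{(l)}\|\leq C_ln^{2l}\|g\|.
\end{equation}

Second, let $Z=T\cup Y$, where $T$ and $Y$ consist of $n$ and $n-1$ distinct points. The function $\det K(Y\cup\{x\},T)$ has the form $\varphi_{\cc}(x)$ and vanishes on $Y$. By \eqref{lin} and \eqref{loewner},
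\begin{equation}\label{De}
D_n(Z\cup\{x\})\ \text{ is a constant multiple of }\ e_Z(x).
\end{equation}

Third, let $Y$ and $S$ each consist of $n-1$ distinct points, let $t_0\in[a,b]\setminus S$, and put $Z=Y\cup S\cup\{t_0\}$. Consider
\[
g_t(x):=\frac{\det K(Y\cup\{x\},S\cup\{t\})}{\det K(Y,S)}=\omega_Y(x)\omega_S(t)\frac{D_n(Y\cup S\cup\{x,t\})}{D_{n-1}(Y\cup S)}.
\]
This is $K(x,t)$ minus a linear combination of the functions $K(x,s)$, $s\in S$. By \eqref{lin}, we have $g_{t_0}=\omega_Ye_Z\,\omega_S(t_0)/P_Z(t_0)$. For $x\notin Y$, apply \eqref{De} in the variable $t$ to $Z'=Y\cup S\cup\{x\}$. This gives
\begin{equation}\label{res}
g_t(x)=h(x,t)\,\omega_Y(x)e_Z(x)\frac{\omega_S(t)}{P_Z(t)},\qquad h(x,t)=\frac{(e_{Z'}P_Z)(t)}{(e_{Z'}P_Z)(t_0)}\asymp1,
\end{equation}
where the last relation follows from Proposition~\ref{prop:flat}(a,b).

Denote by $d_S(t)$ the distance in $L^2([a,b],dx)$ from $K(\cdot,t)$ to the span of $K(\cdot,s)$, $s\in S$. The next proposition relates the error of an AAA approximant to this distance.

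\begin{proposition}\label{prop:pivot}
Let $n\leq N$ be large and let $\nu_n$ satisfy \eqref{G1}. Fix $t_0\in T_n$, and put $S=T_n\setminus\{t_0\}$, $\varphi=\varphi_{\bb}$, and $W=\omega_S/P_n$. Then
\begin{itemize}
\item[(a)] there are points $\xi_1<t_1'<\xi_2<\dots<t_{n-1}'<\xi_n$ in $[a,b]$ with $|\varphi(\xi_i)|\approx\|\varphi\|$;
\item[(b)] $d_S(t)\approx\|\varphi\|\,|W(t)|$ for $t\in[a,b]\setminus S$;
\item[(c)] $\|F-R_n\|\approx\|\varphi\|\,\|W\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $Y=\{t_1',\dots,t_{n-1}'\}$ and $Z=T_n\cup Y$, and normalize $P_Z=P_n$. Then
\begin{equation}\label{err}
\varphi=\omega_Ye_Z,\qquad(F-R_n)(x)=(x-t_0)\varphi(x)W(x).
\end{equation}
We may assume that $\nu=\nu_n$ is a probability measure. By \eqref{markov}, $|\varphi|\geq\|\varphi\|/2$ on a segment of length $(b-a)N^{-3}$. Hence, $\int\varphi^2d\nu\approx\|\varphi\|^2$ by \eqref{G1}.

(a) Let $J$ be one of the $n$ segments into which $Y$ divides $[a,b]$. Let $Y_J$ be the set of its endpoints that belong to $Y$, and put $q=\omega_{Y_J}$. Define $Y'=Y\setminus Y_J$ if $\#Y_J=1$. If $\#Y_J=2$, let $Y'$ be either $(Y\setminus Y_J)\cup\{a\}$ or $(Y\setminus Y_J)\cup\{b\}$. All the terms of the sum in \eqref{psi} have the same sign. By \eqref{De} with $n-1$ in place of $n$ and Proposition~\ref{prop:flat}(b), a suitable multiple of $\psi_{Y'}$ therefore equals $\omega_{Y'}e_Zh$ with $h\asymp1$. When $\#Y_J=2$, we subtract the two resulting functions and use $(x-a)+(b-x)=b-a$. In both cases, \eqref{orth} gives
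\[
\int\frac{\varphi^2h}{q}\,d\nu=0\quad\text{for some }h\asymp1.
\]
The polynomial $q$ has opposite signs inside and outside $J$. Hence,
\[
\int_J\frac{\varphi^2}{|q|}\,d\nu\asymp\int\frac{\varphi^2}{|q|}\,d\nu\geq N^{-C}\|\varphi\|^2.
\]
Since $|\varphi/q|\leq\|\varphi'\|+\|\varphi''\|\leq N^C\|\varphi\|$, we conclude that $\max_J|\varphi|\geq N^{-C}\|\varphi\|$.

(b) By \eqref{res}, $g_t(x)=h(x,t)\varphi(x)W(t)$, which gives the upper bound. Let $g$ be the component of $K(\cdot,t)$ orthogonal to the span of $K(\cdot,s)$, $s\in S$. This span is a Chebyshev space of dimension $n-1$, because $D_{n-1}\neq0$. It contains $g_t-g$, and $g_t$ alternates in sign at $\xi_1,\dots,\xi_n$. Therefore,
\[
\|g\|\geq\min_i|g_t(\xi_i)|\approx\|\varphi\|\,|W(t)|.
\]
Being orthogonal to this Chebyshev space, $g$ has $n-1$ distinct zeros on $[a,b]$. So \eqref{markov} applies to $g$, and $d_S(t)=\|g\|_{L^2}\approx\|g\|$.

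(c) The upper bound is clear from \eqref{err}. Let $\Xi=\{\xi_1,\dots,\xi_n\}$. By interlacing, there are $c_i>0$ such that
\[
\frac{\omega_Y(z)}{\omega_\Xi(z)}=\sum_{i=1}^n\frac{c_i}{z-\xi_i},\qquad\frac{\omega_S(z)}{\omega_\Xi(z)}=\sum_{i=1}^n\frac{\omega_S(\xi_i)}{\omega_Y(\xi_i)}\frac{c_i}{z-\xi_i}.
\]
Let $z=x+\mathrm in^{-2}$ with $x\in[a,b]$. Taking the imaginary part of the first identity gives $\sum c_i/|z-\xi_i|\leq Cn^2|\omega_Y(z)/\omega_\Xi(z)|$. Hence,
\[
|W(z)|\leq Cn^2\max_i\left|W(\xi_i)\frac{(\omega_Y/P_n)(z)}{(\omega_Y/P_n)(\xi_i)}\right|\leq N^C\max_i|W(\xi_i)|.
\]
The last step uses Proposition~\ref{prop:flat}(a), \eqref{markov}, and part (a). Furthermore, $|\omega_S(x)|\leq|\omega_S(z)|$, and $|P_n(z)|\leq C|P_n(x)|$ because $P_n$ has no zeros in $\Omega$. So $|W(x)|\leq C|W(z)|$. It follows that $\|\varphi\|\|W\|\leq N^C\|\varphi W\|$. Finally, \eqref{err} and \eqref{markov} give $\|\varphi W\|\leq\|(F-R_n)'\|\leq Cn^2\|F-R_n\|$.
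\end{proof}

\section{Proofs of Theorems~\ref{thm:1}--\ref{thm:3}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Part (i) follows from Propositions~\ref{prop:local} and~\ref{prop:aaa}. The equivalence follows from (ii) and from (i) applied to subsegments of $(a,b)$, the case $n=1$ being trivial. It remains to prove (ii).

Let $H_m(x_0)=0$ with $x_0\in(a,b)$. Then some $g=pf-q\not\equiv0$ with $p,q\in\cP_{m-1}$ has a zero of order at least $2m$ at $x_0$. After cancelling common factors and decreasing $m$, we may assume that $p,q$ are coprime and that $\max(\deg p,\deg q)=m-1$. In particular, $p(x_0)\neq0$. Let $\ell\geq2m$ be the number of zeros of $g$ on $[a,b]$, and put $n=\ell-m+1\geq2$. Take a polynomial $\pi_0$ of degree $\ell-2m$ with all its zeros in $(a,b)\setminus\{x_0\}$. The zeros of $g_0:=\pi_0g$ on $[a,b]$ form a multiset $Z$ with exactly $2n-2$ elements.

Let $\mathcal S_0$ be the space of pairs $(P,Q)\in\cP_{n-1}^2$ for which $Pf-Q$ vanishes on $Z$. For such a pair, $Pq-Qp=p(Pf-Q)-Pg$ has $\ell$ zeros and degree at most $\ell-1$. So $(P,Q)=\pi\cdot(p,q)$ with $\deg\pi\leq\ell-2m+1$, and $\pi_0$ divides $\pi$. Thus,
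\[
\mathcal S_0=\big\{(\alpha+\beta(z-x_0))\,\mathbf p_0:\ \alpha,\beta\in\R\big\},\qquad\mathbf p_0:=(\pi_0p,\pi_0q).
\]
Choose $T\subset Z$ with $\#T=n$ that contains $x_0$ at least twice. Choose points $y_-<x_0<y_+$ in $(a,b)\setminus Z$ and weights $w_\pm>0$ such that
\begin{equation}\label{balance}
\sum_\pm w_\pm(y_\pm-x_0)(g_0/\omega_T)^2(y_\pm)=0.
\end{equation}

Perturb $T\subset Z$ into sets $T_\delta\subset Z_\delta$ of distinct points of $(a,b)$ that tend to them as $\delta\to0$. Do this so that two points of $T_\delta$ tending to $x_0$ are at distance $\delta^n$, while all the other mutual distances are at least $\delta$. Define $\mathcal S_\delta$ like $\mathcal S_0$, using $Z_\delta$. The $2n-2$ divided difference conditions that define $\mathcal S_0$ are independent, since $\dim\mathcal S_0=2$. Hence, $\mathcal S_\delta\to\mathcal S_0$. For $\mathbf p=(P,Q)$, set
\[
\mathcal A_\delta(\mathbf p):=\sum_\pm w_\pm\left(\frac{Pf-Q}{\omega_{T_\delta}}\right)^2(y_\pm),\qquad\mathcal B_\delta(\mathbf p):=\frac{\sum_{t\in T_\delta}P^2(t)\,\omega_{T_\delta}'(t)^{-2}}{\sum_{t\in T_\delta}\omega_{T_\delta}'(t)^{-2}}.
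\]
We have $|\omega_{T_\delta}'|=O(\delta^n)$ at the two close points and $|\omega_{T_\delta}'|\geq\delta^{n-1}$ at the others. So $\mathcal B_\delta(\mathbf p)\to P^2(x_0)$. Also, $\mathcal A_\delta\to\mathcal A_0$, where $\mathcal A_0$ is defined using $T$.

Consider the AAA problem for $T_\delta$ and the $n$-point measure
\[
\nu=w_-\delta_{y_-}+w_+\delta_{y_+}+M\sum_{z\in Z_\delta\setminus T_\delta}\delta_z.
\]
Suppose that (ii) is false. Then, for all small $\delta$ and all $M>0$, some minimizer produces at least $2n-1$ zeros on $[a,b]$. This property passes to limits of pairs. Let $M\to\infty$. By \eqref{lin}, a subsequence of these minimizers converges to a nonzero pair $\mathbf p_\delta\in\mathcal S_\delta$ with
\[
\mathcal A_\delta(\mathbf p_\delta)\,\mathcal B_\delta(\mathbf p)\leq\mathcal A_\delta(\mathbf p)\,\mathcal B_\delta(\mathbf p_\delta)\quad\text{for all }\mathbf p\in\mathcal S_\delta.
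\]
Rescale $\mathbf p_\delta$ to have unit norm in $\cP_{n-1}^2$, and let $\delta\to0$ along a subsequence, with $\mathbf p\to\mathbf p_0$. Then $\mathbf p_\delta$ tends to a nonzero pair $(\alpha+\beta(z-x_0))\mathbf p_0$. Since $(\pi_0p)(x_0)\neq0$, the inequality above and \eqref{balance} yield
\[
\alpha^2\mathcal A_0(\mathbf p_0)+\beta^2\mathcal A_0\big((z-x_0)\mathbf p_0\big)\leq\alpha^2\mathcal A_0(\mathbf p_0).
\]
Thus, $\beta=0$, and $g_0$ has at least $2n-1$ zeros on $[a,b]$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Proposition~\ref{prop:conv}, $D_{n-1}$ and $D_n$ have no zeros for large $n$. So Proposition~\ref{prop:aaa} applies, and $R_n=R_Z$, where $Z$ is the multiset of zeros of $V_n$. The asymptotic formulas are those of Proposition~\ref{prop:conv}. For a fixed large $n$, $\kappa_Z$ is bounded uniformly in $Z$. Iterating the second relation in \eqref{asym} then gives $|\kappa_Z|^{1/n}\to0$.
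\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Choose $n_0$ so large that the results of the previous section apply for $n\geq n_0$. Put $S_n=\{s_2,\dots,s_n\}$, and use Proposition~\ref{prop:pivot} with $t_0=s_1$. By \eqref{G1}, \eqref{G2}, and \eqref{markov}, we have $\|F-R_n\|\leq2|(F-R_n)(s_{n+1})|$. Together with \eqref{err} and Proposition~\ref{prop:pivot}(b,c), this gives
\begin{equation}\label{greedy}
|W(s_{n+1})|\approx\|W\|,\qquad\|F-R_n\|\approx d_{S_n}(s_{n+1})\approx\max_td_{S_n}(t).
\end{equation}
The last quantity is non-increasing in $n$, so
\begin{equation}\label{mono}
\|F-R_m\|\leq N^C\|F-R_n\|,\qquad n_0\leq n\leq m\leq N.
\end{equation}

Let $R_n^*$ be the best approximant, so that $\|F-R_n^*\|=E_n$. If its defect is $d$, then $F-R_n^*$ has $2n-1-d$ zeros on $[a,b]$ by the alternation theorem. Multiplying the numerator and the denominator by $(z-a)^d$, we see that $R_n^*=R_Z$ for some $Z$. Hence, \eqref{markov} applies to $F-R_n^*$, and Proposition~\ref{prop:flat}(c) gives
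\begin{equation}\label{decay}
E_{n+j}\leq C\tau^{2j}E_n,\qquad n\geq n_0.
\end{equation}

(i) Let $\operatorname{Vol}(S)$ be the square root of the Gram determinant in $L^2([a,b],dx)$ of the functions $K(\cdot,s)$, $s\in S$. Then
\begin{equation}\label{vol}
\prod_{n=k}^md_{S_n}(s_{n+1})=\operatorname{Vol}(S_{m+1})/\operatorname{Vol}(S_k).
\end{equation}
Take $k=n_0$ and $m=N$. Replace the first $n_0-1$ functions $K(\cdot,s)$ by their successive divided differences in $s$. This divides both volumes by $|\Delta(S_{n_0})|$. The new denominator is at least $C^{-1}$, by Andr\'eief's identity, \eqref{loewner}, and the absence of zeros of $D_{n_0-1}$.

The new numerator is the product of the singular values of the map $\R^N\to L^2$ whose columns are these $N$ functions. Let $n_0\leq j\leq N$. If $F$ is replaced by $R_j^*$, this map has rank at most $j-1$, since all its columns lie in $\cP_{j-2}$ divided by the denominator of $R_j^*$. The replacement changes each column by at most $C\max_{l\leq n_0}\|(F-R_j^*)^{(l)}\|\leq N^CE_j$. So the $j$-th largest singular value is at most $N^CE_j$. Each of the first $n_0-1$ singular values is at most $N^C$. Now (i) follows from \eqref{greedy} and \eqref{vol}.

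(ii) Let $L\geq1$ be an integer with $n+2L\leq m$. All the factors in (i) are at least $1$. So $\|F-R_k\|\leq N^{CN/L}E_k$ for some $k\in[n+L,n+2L]$. By \eqref{mono} and \eqref{decay},
\[
\|F-R_m\|\leq N^{C+CN/L}\tau^{2L}E_n.
\]
The factor in front of $E_n$ is at most $1$ once $L$ exceeds a large multiple of $\sqrt{N\log N}$.

(iii) We use Wilkinson's argument in the following form. Suppose that real numbers $\theta_n$ satisfy $\theta_{n_0}\leq C$ and
\begin{equation}\label{wilk}
\frac1r\sum_{i=1}^r\theta_{k+i}\leq\theta_k+C\log N,\qquad n_0\leq k<k+r\leq N.
\end{equation}
Fix $n>n_0$, and let $M_r$ be the mean of $\theta_{n-r+1},\dots,\theta_n$. Then $M_r\leq\theta_{n-r}+C\log N$, and hence $M_r\leq M_{r+1}+(C\log N)/(r+1)$. Summing over $r$ gives $\theta_n=M_1\leq C\log^2N$.

In the case \eqref{NP}, take $\theta_n=\log(\tau^{-2n}\|F-R_n\|)$. The bound $\theta_{n_0}\leq C$ holds because $\|F-R_Z\|$ is bounded over all $Z$ of a fixed size. Let $Y$ and $Z$ be as in \eqref{err} for $n=k$, and let $S=S_k$. By Proposition~\ref{prop:flat}(a), formula \eqref{res} can be written as
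\[
|g_t(x)|\asymp|\omega_Y(x)\omega_S(t)|\,|(e_Z/P_Z)(x)|^{1/2}\,|(e_Z/P_Z)(t)|^{1/2}.
\]
Take $U$ from Proposition~\ref{prop:flat}(c), disjoint from $Z$, with $\#U=j$. For $Z^+=Z\cup U\cup U$, we have $\omega_U^2|e_{Z^+}/P_{Z^+}|\leq C\tau^{2j}|e_Z/P_Z|$. So replacing $(Y,S)$ by $(Y\cup U,S\cup U)$ multiplies $|g_t(x)|$ by at most $C\tau^{2j}$. Therefore,
\[
\max_td_{S_k\cup U}(t)\leq N^C\tau^{2j}\|F-R_k\|.
\]
Project $K(\cdot,s_{k+1}),\dots,K(\cdot,s_{k+r+1})$ onto the orthogonal complement of the functions $K(\cdot,s)$, $s\in S_k$. The last estimate shows that the $(j+1)$-st singular value of this system is at most $N^C\tau^{2j}\|F-R_k\|$ for $0\leq j\leq r$. The product of these singular values is \eqref{vol} with $m=k+r$. By \eqref{greedy}, this proves \eqref{wilk}, and the claim follows.

In the case \eqref{AB}, put $\mathfrak c=(b-a)/4$ and take $\theta_n=\log(\|\omega_{S_n}\|/\mathfrak c^{n-1})$. Since $P_n$ is flat on $[a,b]$, \eqref{greedy} gives $|\omega_{S_n}(s_{n+1})|\approx\|\omega_{S_n}\|$. Moreover,
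\[
\prod_{i=1}^r|\omega_{S_{k+i}}(s_{k+i+1})|\leq\|\omega_{S_k}\|^r\,|\Delta(s_{k+1},\dots,s_{k+r+1})|\leq\|\omega_{S_k}\|^rN^{Cr}\mathfrak c^{r(r+1)/2}.
\]
The second step is Hadamard's inequality in the basis of monic Chebyshev polynomials, whose norms are at most $2\mathfrak c^j$. This proves \eqref{wilk}. Next, $e_Z$ is flat, and $\omega_Y$ alternates in sign at the points $\xi_i$ of Proposition~\ref{prop:pivot}(a). Hence, $\|\omega_Y\|\approx\min_i|\omega_Y(\xi_i)|\leq2\mathfrak c^{n-1}$. Altogether,
\[
\|V_n\|\leq N^{C\log N}\mathfrak c^{2n-1}.
\]

Let $G$ be the Green function of $\overline\C\setminus[a,b]$ with pole at infinity. Fix a level curve $\Gamma$ of $G$ that lies in $\Omega$ together with its interior. The function $\log\|V_n\|+(2n-1)G-\log|V_n|$ is non-negative and harmonic in $\overline\C\setminus[a,b]$, and it is at most $C\log^2N$ at infinity. By Harnack's inequality,
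\[
|V_n|\geq N^{-C\log N}\|V_n\|\,e^{(2n-1)G}\quad\text{on }\Gamma.
\]
Write $R_n=R_Z$ and $R_n^*=R_{Z^*}$. There is $z\in\Gamma$ with $|(F-R_n)(z)|\leq|(F-R_n^*)(z)|$. Otherwise, by Rouch\'e's theorem, $R_n^*-R_n\not\equiv0$ would have $2n-1$ zeros inside $\Gamma$, which its degree does not allow. At this point, \eqref{asym} and the Bernstein-Walsh inequality give
\[
|\kappa_ZV_n(z)|\leq C|\kappa_{Z^*}|\,\|\omega_{Z^*}\|\,e^{(2n-1)G(z)}.
\]
Combining the last two displays with \eqref{asym}, we obtain
\[
\|F-R_n\|\asymp|\kappa_Z|\,\|V_n\|\leq N^{C\log N}|\kappa_{Z^*}|\,\|\omega_{Z^*}\|\asymp N^{C\log N}E_n.\qedhere
\]
\end{proof}

\end{document}
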